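\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathfrak r}
\newcommand{\hh}{\mathfrak h}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bn}{\mathbf n}
\newcommand{\bS}{\boldsymbol\Sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large\bf Superconformal mechanics on cones\\[4pt] with any number of supersymmetries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We extend the $N{=}4$ superconformal mechanics of a dilaton and an $R$-symmetry coset to all simple $d{=}1$ superconformal algebras. For $OSp(N|2)$ with any $N\ge2$, for $F(4)$ and for $G(3)$ we construct ghost-free sigma models with the coset $S^{N-1}$ and $1+\dim R$ fermions, where $R$ is the $R$-symmetry group. We also classify the superconformal sigma models which have only $N$ fermions. Their targets are locally cones over spheres $S^k$ with $k\le7$, and $k\le3$ if $N>8$. Only $S^2$ admits a WZW term. The resulting monopole system exists with $N{=}4n$ supersymmetries for every $n$, with the supergroup $OSp(4^*|2n)$. The classification rests on a matrix inequality which the bosonic sector of any ghost-free superconformal mechanics must obey. When it holds strictly, a superconformal extension exists and needs exactly $2N$ fermions.
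\end{abstract}

\section{Introduction}

Conformal mechanics \cite{dff} and its supersymmetric extensions describe particles in backgrounds with an AdS$_2$ factor \cite{claus,review}. The radial motion is that of a dilaton. To describe the motion in the compact factor as well, one needs angular fields on which the $R$-symmetry acts.

Ivanov, Krivonos and Lechtenfeld \cite{ikl} constructed such a model for the two-sphere. It has $D(2,1;\alpha)$ symmetry and four fermions. With the mass parameter set to one, its bosonic Lagrangian is
\begin{equation}\label{ikl}
L=2\alpha^2\dot r^2+\frac{r^2}{2}\bigl(\dot\vartheta^2+\sin^2\!\vartheta\,\dot\varphi^2\bigr)-\frac{\nu^2}{2r^2}+\nu\cos\vartheta\,\dot\varphi\,.
\end{equation}
The last term is a WZW term, the coupling to a monopole. That paper ends by asking which other cosets can replace $S^2$, and whether more supersymmetry is possible.

For $N{=}4$ much is now known.\footnote{$N$ is the number of real Poincar\'e supercharges and $F$ the number of real physical fermions. We call a model ghost-free if its fermionic kinetic matrix is positive.} The model on $S^3$ appeared in \cite{ikl3}. Any realization of $su(2)$ can serve as the angular sector \cite{su2}, and further $N{=}3,4$ models with four and eight fermions were found in \cite{kk}. For $N{=}8$ the work of \cite{bikl,di,kt} led to the construction by Krivonos and Nersessian \cite{kn1} of models on cones over spheres for all four superconformal algebras.

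Other values of $N$ are less well understood. The dilaton alone admits $SU(1,1|m)$ symmetry for all $m$ \cite{ikle}, but angular currents must then obey a quadratic equation \cite{gl}. Kozyrev \cite{koz} found solutions for $SU(1,1|m)$ and $OSp(6|2)$. He left open the general $OSp(N|2)$ case, and also the question of which solutions come from a particle on a compact manifold. The $OSp(N|2)$ models of \cite{kls,ks} exist for arbitrarily large $N$, but their $R$-symmetry acts only on fermions and spin variables. Chernyavsky's superparticle on AdS$_2\times S^{N-1}$ \cite{cher} has momentum-dependent second-class constraints on its fermions and was not brought to sigma-model form. For $G(3)$, the models of \cite{top,kn2} have the dilaton as their only boson, and \cite{kn2} reports that no way of adding others was found.

In the present paper we treat all simple superconformal algebras together. By a sigma model we mean a system with the bosonic Lagrangian
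\begin{equation}\label{sigma}
L=\tfrac12\dot x^2+\tfrac12x^2g_{st}(y)\,\dot y^s\dot y^t+\mathcal A_s(y)\,\dot y^s-\frac{U(y)}{2x^2}\,,\qquad x>0\,,
\end{equation}
in which the $R$-symmetry acts by point transformations. Here $g$ is a Riemannian metric on a $k$-dimensional manifold $M$. This cone form is the standard one in conformal mechanics \cite{ms}. We obtain three results.
\begin{enumerate}
\item There are ghost-free sigma models with $M=S^{N-1}$, transitive $R$-symmetry and supercharges linear in the momenta, for $OSp(N|2)$ with every $N\ge2$, for $F(4)$, for $G(3)$, and for $D(2,1;\alpha)$ with $-1<\alpha<0$ (Sect.~4).
\item The sigma models with $F=N$ are exactly those in table \eqref{list} (Sect.~6). The only one with a WZW term is \eqref{ikl}, and at $|\alpha|=1$ it carries $N{=}4n$ supersymmetry for every $n$ (Sect.~3).
\item The inequality \eqref{bound} is necessary for a bosonic system to have a ghost-free superconformal extension, and its strict form is sufficient (Sect.~5).
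\end{enumerate}

We work classically and on shell, in the canonical formalism. Separating the dilaton and its $N$ fermions from the angular variables is a familiar device \cite{su2,kn1,gp}. The quadratic algebra \eqref{W} which remains is the classical form of a minimal finite $W$-algebra \cite{walg}. We derive what we need of both in Sect.~2.

\section{Superconformal algebras in d=1 and their realization}

A simple superconformal algebra \cite{frs} contains the conformal generators $H,D,K$ and a compact $R$-symmetry algebra $\rr\subset so(N)$. Its odd generators $Q_i,S_i$ transform in a Euclidean space $W=\mathbb R^N$. The possibilities are
\begin{equation}\label{algs}
\begin{array}{l|l|l}
\text{superalgebra}&\rr&W\\ \hline
osp(N|2)&so(N)&\mathbb R^N\\
su(1,1|m),\ m\ne2&u(m)&\mathbb C^m\\
D(2,1;\alpha),\ \alpha\ne0&su(2)\oplus su(2)&\mathbb H\\
osp(4^*|2n)&su(2)\oplus usp(2n)&\mathbb H^n\\
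F(4)&so(7)&\mathbb R^8\\
G(3)&g_2&\mathbb R^7
\end{array}
\end{equation}
At $\alpha=-1$ we drop the second $su(2)$ and obtain $psu(1,1|2)$. We identify $osp(2|2)=su(1,1|1)$, $osp(4|2)=D(2,1;-\frac12)$ and $osp(4^*|2)=D(2,1;1)$.

The algebra $\rr$ carries a nondegenerate invariant form $\la\ ,\ \ra$. We use it to collect the $R$-symmetry generators in one $\rr$-valued matrix $T$, with $T(X)=\la T,X\ra$ for $X\in\rr$. For $\lambda\in W$ we write $Q(\lambda)=(\lambda,Q)$. The brackets are\footnote{We absorb the factors of $i$ into the fermions. The usual conventions are restored by $\psi\psi\to i\psi\psi$ in each bilinear.}
\begin{gather}
\{D,H\}=H,\quad\{D,K\}=-K,\quad\{K,H\}=2D,\nonumber\\
\{D,Q\}=\tfrac12Q,\quad\{D,S\}=-\tfrac12S,\quad\{K,Q\}=S,\quad\{S,H\}=Q,\nonumber\\
\{Q_i,Q_j\}=2H\delta_{ij},\quad\{S_i,S_j\}=2K\delta_{ij},\quad\{Q_i,S_j\}=2D\delta_{ij}-T_{ij},\label{alg}\\
\{T(X),T(Y)\}=T([X,Y]),\quad\{T(X),Q(\lambda)\}=Q(X\lambda),\quad\{T(X),S(\lambda)\}=S(X\lambda).\nonumber
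\end{gather}

Define $\lambda\wedge\mu\in\rr$ by $\la\lambda\wedge\mu,X\ra=(\lambda,X\mu)$. The Jacobi identity for $Q,Q,S$ is equivalent to
\begin{equation}\label{jac}
(\lambda\wedge\mu)\,\mu=(\mu,\mu)\,\lambda-(\lambda,\mu)\,\mu\,.
\end{equation}
After polarization this says that
\begin{equation}\label{fierz}
\la\lambda\wedge\mu,\rho\wedge\kappa\ra=(\lambda,\rho)(\mu,\kappa)-(\lambda,\kappa)(\mu,\rho)+\Phi(\lambda,\mu,\rho,\kappa)
\end{equation}
with a totally antisymmetric invariant tensor $\Phi$.

For simple $\rr$ the trace of \eqref{jac} gives $\la X,Y\ra=-\frac{\dim\rr}{N(N-1)}\,{\rm tr}\,XY$, which is positive definite. In the quaternionic cases let $L_a$, with $L_aL_b=-\delta_{ab}+\epsilon_{abc}L_c$, span the first $su(2)$. For $D(2,1;\alpha)$ let $L'_a$ be the analogous basis of the second one. Then
\begin{equation}\label{dform}
\la L_a,L_b\ra=-\frac{\delta_{ab}}{\alpha}\,,\qquad\la L'_a,L'_b\ra=\frac{\delta_{ab}}{1+\alpha}\,.
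\end{equation}
For $osp(4^*|2n)$, with $L_0=1$, the solution of \eqref{jac} is
\begin{equation}\label{qform}
\lambda\wedge\mu=-\sum_{a=1}^3(\lambda,L_a\mu)L_a+\sum_{a=0}^3\bigl[(L_a\lambda)(L_a\mu)^T-(L_a\mu)(L_a\lambda)^T\bigr].
\end{equation}
Thus $\la L_a,L_b\ra=-\delta_{ab}$ for every $n$, as for $\alpha=1$.

We now reduce the construction of a realization of \eqref{alg} to a smaller problem. By an \emph{angular system} we mean a phase superspace with $\rr$-currents $J$, an invariant even function $C$ and odd functions $G_i$, such that
\begin{equation}\label{W}
\{J(X),G(\lambda)\}=G(X\lambda)\,,\qquad\{G_i,G_j\}=C\,\delta_{ij}+(J^2)_{ij}\,.
\end{equation}
Here $J^2$ is the matrix square. Add a dilaton and $N$ fermions, with $\{x,p\}=1$ and $\{\psi_i,\psi_j\}=\delta_{ij}$, and put $\Sigma=\frac12\psi\wedge\psi$. \emph{Then the functions}
\begin{gather}
K=\tfrac12x^2,\qquad D=\tfrac12xp,\qquad S=x\psi,\qquad T=J+\Sigma,\nonumber\\
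Q=p\,\psi+\frac1x\Bigl(G-J\psi-\tfrac13\Sigma\psi\Bigr),\label{lift}\\
H=\frac{p^2}{2}+\frac1{x^2}\Bigl(\tfrac12C+(\psi,G)-\tfrac12(\psi,J\psi)-\tfrac1{12}(\psi,\Sigma\psi)\Bigr)\nonumber
\end{gather}
\emph{obey the algebra \eqref{alg}.}

The brackets involving $D$, $K$ or $T$, and $\{S,S\}$, are immediate. By \eqref{fierz},
\[
\Sigma_{ij}=\psi_i\psi_j+\tfrac12\Phi_{ijlm}\psi_l\psi_m\,,\qquad(\Sigma\psi)_i=\tfrac12\Phi_{ijlm}\psi_j\psi_l\psi_m\,.
\]
Hence $\{(\Sigma\psi)_i,\psi_j\}=3(\Sigma_{ij}-\psi_i\psi_j)$ and $\{\psi_i,(\psi,\Sigma\psi)\}=4(\Sigma\psi)_i$. These two relations give the required $\{Q,S\}$ and $\{S,H\}$.

Next consider $Z_{ij}=\{Q_i,Q_j\}-2H\delta_{ij}$. The Jacobi identity, the brackets already checked and \eqref{jac} imply
\[
\{K,\{Q_i,Q_j\}\}=4D\delta_{ij}\,,\qquad\{S_l,\{Q_i,Q_j\}\}=2\delta_{ij}Q_l\,.
\]
So $Z$ commutes with $x$ and $\psi$, and therefore does not depend on $p$ or $\psi$. At $p=\psi=0$ it equals $(\{G_i,G_j\}-(J^2)_{ij}-C\delta_{ij})/x^2$, which vanishes by \eqref{W}. Finally, $\{H,Q\}=0$ follows from the Jacobi identity for three $Q$'s.

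\emph{Every realization with $K>0$ and $F=N$ has the form \eqref{lift} with $G=0$.} Indeed, define $x=\sqrt{2K}$, $p=2D/x$ and $\psi=S/x$. By \eqref{alg} these variables are canonical, and the $\psi_i$ exhaust the fermions. Each generator can then be expanded in $\psi$, with coefficients that are functions on the bosonic phase space. Its derivatives with respect to $\psi$ are fixed by its brackets with $S$ and $K$. This determines $T$, $Q$ and $H$ successively from their values at $\psi=0$, and $Q$ vanishes there because it is odd.

\section{Invariant action with N=4n supersymmetry and a WZW term}

Let $\bn$ be a unit three-vector with kinetic momentum $\boldsymbol\pi$ in the field of a monopole. The conserved angular momentum is
\begin{equation}
\bJ=\bn\times\boldsymbol\pi+\nu\,\bn\,,\qquad\bJ^2=\boldsymbol\pi^2+\nu^2 .
\end{equation}
With $x=2|\alpha|r$, the Hamiltonian of \eqref{ikl} is $\frac12p^2+2\alpha^2\bJ^2/x^2$.

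For $D(2,1;\alpha)$, identify $J_a$ with $J(L_a/2)$. Then \eqref{dform} gives $J=-2\alpha J_aL_a$, so \eqref{W} holds with $G=0$ and $C=4\alpha^2\bJ^2$. By the uniqueness just shown, \eqref{lift} is the on-shell form of the model of \cite{ikl}.

The same step works for $osp(4^*|2n)$, with $J=-2J_aL_a$ and $C=4\bJ^2$. Put $\Sigma_a=\frac14(\psi,L_a\psi)$. Equation \eqref{qform} gives $\Sigma\psi=-6\Sigma_aL_a\psi$, and \eqref{lift} becomes
\begin{equation}\label{Q4n}
Q=p\,\psi+\frac2x\,(J_a+\Sigma_a)L_a\psi\,,\qquad H=\frac{p^2}2+\frac2{x^2}\,(\bJ+\bS)^2 .
\end{equation}
We have $(\bJ+\bS)^2=(\boldsymbol\pi+\bS\times\bn)^2+(\nu+\bn\cdot\bS)^2$. With $x=2r$ the Legendre transform is therefore
\begin{equation}\label{L4n}
L=2\dot r^2+\frac{r^2}{2}\dot\bn^2+\nu\cos\vartheta\,\dot\varphi+\tfrac12(\psi,\dot\psi)-\bS\cdot(\bn\times\dot\bn)-\frac{(\nu+\bn\cdot\bS)^2}{2r^2}\,.
\end{equation}
This action has three bosons and $4n$ fermions, and it is $OSp(4^*|2n)$ invariant for all $n$ and $\nu$. Its bosonic part is \eqref{ikl} at $|\alpha|=1$.

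For $n=2$ the supercharges \eqref{Q4n} are those of the $su(2)$ variant in \cite{kn1}, and their continuation to higher $n$ is simple. The less obvious fact, proved in Sect.~6, is that no other sigma model with $F=N>4$ has a WZW term.

\section{Invariant actions with OSp(N$|$2), F(4) and G(3) symmetry}

We now construct angular systems with $G\ne0$. Let $N\ge2$, let $R$ be the connected group generated by $\rr$, and fix a unit vector $e\in W$ with stabilizer algebra $\hh$. For $z\perp e$, eq.~\eqref{jac} gives $(z\wedge e)e=z$, so $R$ acts transitively on the sphere $S^{N-1}\subset W$. The elements $z\wedge e$ form the orthogonal complement of $\hh$, and $\la z\wedge e,z'\wedge e\ra=(z,z')$. Thus any $X\in\rr$ splits orthogonally as
\begin{equation}\label{split}
X=(Xe)\wedge e+X_\hh\,.
\end{equation}

The bosonic variables are $g\in R$ and the body-frame momenta $A\in\rr$. We put
\begin{equation}
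J=gAg^{-1},\qquad\pi=Ae\,,\qquad v=g^{-1}\lambda\,,\qquad v_0=(v,e)\,.
\end{equation}
We add fermions $\phi=\phi_at_a$ with values in $\hh$, where $t_a$ is a basis of $\hh$. The nonzero brackets are
\begin{equation}
\{A(X),A(Y)\}=-A([X,Y]),\quad\{A(X),v\}=Xv,\quad\{\phi(X),\phi(Y)\}=\la X,Y\ra\,,
\end{equation}
with $X,Y\in\hh$ in the last one. The currents $J$ commute with $A$ and $\phi$, and they act on $v$ through $\lambda\mapsto X\lambda$.

The matrix square $\phi^2=\frac12\phi_a\phi_b[t_a,t_b]$ lies in $\hh$, and $-\phi^2$ generates the adjoint action on $\phi$. Simultaneous $\hh$-rotations of $v$, $A$ and $\phi$ are therefore gauged by the first-class constraint $A_\hh=-\phi^2$, that is,
\begin{equation}\label{constr}
A=\pi\wedge e-\phi^2 .
\end{equation}
The reduced phase space describes a particle at $ge\in S^{N-1}$ together with $\dim\hh$ fermions. \emph{On this space the gauge-invariant functions}
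\begin{equation}\label{Gsph}
G(\lambda)=(v,\phi\pi)-\tfrac23\,v_0\,\la\phi,\phi^2\ra\,,\qquad C=\pi^2
\end{equation}
\emph{obey \eqref{W}, for each algebra in \eqref{algs}.} The cubic term is of the type familiar from Kostant's Dirac operator \cite{kos2}.

Covariance is manifest, so it remains to compute $\{G(\lambda),G(\lambda)\}$. Define an $\hh$-invariant three-form and a cross product by $\sigma(a,b,c)=\Phi(a,b,c,e)=(a\times b,c)$. For $z\perp e$, eq.~\eqref{fierz} gives
\begin{equation}\label{act}
(z\wedge e)v=v_0z-(z,v)e+v\times z\,,\qquad(v\wedge z)e=-v_0z+v\times z\,.
\end{equation}
In each formula the terms on the right are mutually orthogonal. Combining this with \eqref{split} and \eqref{fierz}, we find
\begin{equation}\label{norm}
\la(v\wedge\pi)_\hh,(v\wedge\pi)_\hh\ra=v^2\pi^2-|(\pi\wedge e)v|^2 .
\end{equation}
Put $\chi=\phi v$, an odd vector orthogonal to both $e$ and $v$. The first term of \eqref{Gsph} is then $\la A,Y\ra$ with $Y=-\chi\wedge e$. In what follows, odd factors are kept in the order in which they are written. The bracket receives three contributions.

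The first comes from $\{\phi,\phi\}$. It is the square of $\partial G/\partial\phi=(v\wedge\pi)_\hh-2v_0\phi^2$. The Jacobi identity of $\hh$ gives $\la\phi^2,\phi^2\ra=0$, so by \eqref{norm} this contribution is
\begin{equation}\label{c1}
v^2\pi^2-|(\pi\wedge e)v|^2-4v_0\,(v,\phi^2\pi)\,.
\end{equation}

The second comes from $\{A,A\}$ and equals $-2\la A,Y^2\ra$. From \eqref{act} we get $\la\pi\wedge e,Y^2\ra=(\pi,Y^2e)=-\sigma(\chi,\chi,\pi)$. For $X\in\hh$, invariance of the form gives $\la X,Y^2\ra=\frac12(X\chi,\chi)$. Also $(\phi^2\chi,\chi)=(v,\phi^4v)$. With \eqref{constr}, the second contribution is
\begin{equation}\label{c2}
2\sigma(\chi,\chi,\pi)+(v,\phi^4v)\,.
\end{equation}

The third comes from $\{A,v\}$ and equals $2(Yv,\partial G/\partial v)$. Here $Yv=-v_0\chi-v\times\chi$ is orthogonal to $e$, so the cubic term of $G$ drops out. Since $(\chi,\phi\pi)=-(v,\phi^2\pi)$, we obtain
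\begin{equation}\label{c3}
2v_0\,(v,\phi^2\pi)-2\sigma(v,\chi,\phi\pi)\,.
\end{equation}

Now act with $t_b$ on the arguments of $\sigma(v,t_av,\pi)$ and multiply by $\phi_a\phi_b$. Invariance of $\sigma$ gives
\[
-\sigma(\chi,\chi,\pi)+\sigma(v,\pi,\phi^2v)+\sigma(v,\chi,\phi\pi)=0\,.
\]
The sum of \eqref{c1}, \eqref{c2} and \eqref{c3} is therefore
\begin{equation}
v^2\pi^2-|(\pi\wedge e)v|^2-2v_0(v,\phi^2\pi)+2\sigma(v,\pi,\phi^2v)+(v,\phi^4v)\,.
\end{equation}
By \eqref{constr} and \eqref{act} this equals $v^2\pi^2-|Av|^2=C\lambda^2+(\lambda,J^2\lambda)$, which proves \eqref{W}.

The supercharges and the Hamiltonian now follow from \eqref{lift}. To write the action, let $\omega=g^{-1}\dot g$, $\xi=g^{-1}\psi$ and $\Sigma_\xi=\frac12\xi\wedge\xi$, and define
\begin{equation}
b=\phi\xi-\Sigma_\xi e\,,\qquad V=\la\phi^2,\Sigma_\xi\ra-\tfrac23(\xi,e)\la\phi,\phi^2\ra-\tfrac1{12}(\psi,\Sigma\psi)\,.
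\end{equation}
Then $H=\frac12p^2+x^{-2}\bigl(\frac12\pi^2+(\pi,b)+V\bigr)$. The momenta $A$ enter the first-order Lagrangian through $\la A,\omega\ra$. Inserting \eqref{constr} and eliminating $p$ and $\pi$ gives
\begin{equation}\label{Lsph}
L=\tfrac12\dot x^2+\tfrac12x^2\Bigl|\omega e-\frac b{x^2}\Bigr|^2+\tfrac12(\psi,\dot\psi)+\tfrac12\la\phi,\dot\phi+[\omega,\phi]\ra-\frac V{x^2}\,.
\end{equation}
This is a sigma model with at most quartic fermionic terms. Its bosonic target is flat $\mathbb R^N\setminus\{0\}$, with position vector $x\,ge$, and $F=N+\dim\hh=1+\dim\rr$.

The model is ghost-free exactly when the form is positive on $\hh$. This holds whenever $\rr$ is simple. For $D(2,1;\alpha)$ the algebra $\hh$ is spanned by $L_a+L'_a$, whose squared norm is $-1/(\alpha(1+\alpha))$ by \eqref{dform}. We thus obtain the ghost-free models
\begin{equation}
\begin{array}{l|l|c|c}
\text{supergroup}&\text{coset}&\text{bosons}&\text{fermions}\\ \hline
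OSp(N|2)&SO(N)/SO(N-1)&N&1+\frac12N(N-1)\\
F(4)&Spin(7)/G_2&8&22\\
G(3)&G_2/SU(3)&7&15\\
D(2,1;\alpha),\ -1<\alpha<0&SU(2)\times SU(2)/SU(2)_{\rm diag}&4&7
\end{array}
\end{equation}
The third row supplies the additional bosons sought in \cite{kn2}. The last row uses one of the cosets proposed in \cite{ikl}.

\section{The bosonic sector}

Consider any ghost-free realization of \eqref{alg} with $K>0$. After setting the fermions to zero, denote the value of $T$ by $J$ and put $C=4(HK-D^2)$. This agrees with the notation of \eqref{lift}. At each point of the bosonic phase space, the brackets of the $2N$ odd generators $(S,Q)$ form the matrix
\begin{equation}
\begin{pmatrix}2K&2D+J\\2D-J&2H\end{pmatrix}.
\end{equation}
This is the Gram matrix of their terms linear in the fermions, which are vectors in an $F$-dimensional Euclidean space. The Schur complement of the upper left block is $(C+J^2)/2K$. Hence
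\begin{equation}\label{bound}
\cB:=C+J^2\ge0\,,\qquad F\ge N+{\rm rank}\,\cB\,.
\end{equation}
The first inequality is the classical counterpart of the usual unitarity bound.

There is a converse. \emph{Let a bosonic angular phase space carry currents $J$ and an invariant function $C$ with $\cB>0$ everywhere. Then the Hamiltonian $\frac12p^2+C/2x^2$ has a ghost-free superconformal extension with $F=2N$.} By \eqref{bound} this number is minimal.

To prove this, we first regard $J$, $G$ and a central variable $c$ as coordinates on an auxiliary superspace. Give them the brackets \eqref{W} with $C=c+\la J,J\ra$. The only Jacobi identity that does not follow from covariance is the one for three $G$'s. It holds because
\begin{align*}
\{\la J,J\ra,G(\lambda)\}&=2G(J\lambda)\,,\\
\{(\lambda,J^2\lambda),G(\lambda)\}&=-2G\bigl((J\lambda\wedge\lambda)\lambda\bigr)=-2\lambda^2G(J\lambda)\,,
\end{align*}
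where we used \eqref{jac}.

On the region $\cB>0$ we apply the odd Darboux argument \cite{kos1} in a covariant form. The variables $\theta=\cB^{-1/2}G$ satisfy $\{\theta_i,\theta_j\}=\delta_{ij}+E_{ij}$ with nilpotent $E$. Let $E^{(q)}$ be the lowest term of $E$, of degree $q\ge2$ in $\theta$. The Jacobi identity says that the cyclic sum of $\partial_lE^{(q)}_{ij}$ vanishes. It follows that the substitution
\[
\theta_i\ \to\ \theta_i-\frac1{q+2}\,\theta_jE^{(q)}_{ji}
\]
removes $E^{(q)}$. Each step is $R$-covariant, and after finitely many steps $E=0$.

The currents $J'=J-\frac12\theta\wedge\theta$ then commute with $\theta$ and obey the algebra $\rr$. So $G$ is a smooth function of the coordinates $(J',c,\theta)$. Now replace $J'$ by the given bosonic currents, and $c$ by the given $C$ minus $\la J',J'\ra$. This substitution preserves all brackets. It yields an angular system with $N$ fermions, and \eqref{lift} completes the proof. The supercharges obtained in this way are in general not polynomial in the momenta.

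We give four applications.

First, take \eqref{ikl} with any $\alpha\neq0$ and $\nu\ne0$. Ask for an $OSp(4^*|2n)$ extension in which $su(2)$ rotates the sphere and $usp(2n)$ acts trivially on the bosons. Then $\cB=4(\alpha^2-1)\bJ^2$ with $\bJ^2\ge\nu^2>0$. \emph{A ghost-free extension exists if and only if $|\alpha|\ge1$. The least number of fermions is $4n$ for $|\alpha|=1$ and $8n$ for $|\alpha|>1$.}

Second, consider $D(2,1;\alpha)$, $\alpha\ne-1$, on the coset $S^2\times S^2$ proposed in \cite{ikl}, with angular momenta $\bJ$ and $\bJ'$. The smallest eigenvalue of $\cB$ is
\[
C-4\bigl(|\alpha||\bJ|+|1+\alpha||\bJ'|\bigr)^2 .
\]
In a sigma model $C$ is polynomial in the momenta, while the second term is not. So this eigenvalue is positive somewhere, and $F\ge8$. This is the number of fermions used in \cite{kk}.

Third, in the $D(2,1;\alpha)$ model of Sect.~4 the matrix $\pi\wedge e$ has eigenvalues $\pm i|\pi|$ and $\pm i(1+2\alpha)|\pi|$. For $\alpha$ outside $[-1,0]$ that bosonic sector violates \eqref{bound}. No other choice of fermions can then remove the ghosts.

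Fourth, the number of fermions in the $OSp(N|2)$ model \eqref{Lsph} is minimal for $N\ne5$, among ghost-free sigma models with the same bosonic sector and supercharges linear in the momenta. To see this, work at the point $x\,ge=e$ and take $\lambda\perp e$. Let $\beta(\lambda,\pi)$ be the part of $Q(\lambda)$ that is linear in the fermions and orthogonal to the $S_i$. Its squared norm is $(\lambda,\cB\lambda)=\lambda^2\pi^2-(\lambda,\pi)^2$. Hence $\beta$ is independent of $p$, bilinear in $\lambda$ and $\pi$, and zero at $\lambda=\pi$. It thus defines an $SO(N-1)$-equivariant map on $\Lambda^2\mathbb R^{N-1}$. For $N\ge3$ this map is nonzero, and for $N\ne5$ its domain is irreducible. So it is injective, and $F\ge N+\frac12(N-1)(N-2)$.

\section{Sigma models with N fermions}

By \eqref{bound} and Sect.~2, a bosonic system has an extension with $F=N$ if and only if
\begin{equation}\label{min}
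J^2=-C\,,
\end{equation}
and the extension is then unique. Special cases of this equation appear in \cite{gl,koz}.

\emph{Up to local isomorphism, the sigma models \eqref{sigma} with $F=N$ are the following.}
\begin{equation}\label{list}
\begin{array}{l|l|l}
M&\text{superalgebra}&\text{potential and WZW term}\\ \hline
\text{point}&\text{all}&\text{potential, only for }su(1,1|m),\ m\ne2\\
S^1&su(1,1|m),\ m\ne2&\text{none}\\
S^2&D(2,1;\alpha),\ osp(4^*|2n)&\text{both, as in \eqref{ikl}}\\
S^3&D(2,1;\alpha),\ osp(4^*|2n)&\text{none}\\
S^4&osp(4^*|4)&\text{none}\\
S^5&su(1,1|4)&\text{none}\\
S^6&F(4)&\text{none}\\
S^7&osp(8|2)&\text{none}
\end{array}
\end{equation}
\emph{The spheres are round, and their metrics are fixed by \eqref{min}.} The rows with $S^4,\dots,S^7$ are the models of \cite{kn1}. What we prove is that the table is complete for all $N$.

We begin by solving \eqref{min} in $\rr$. As done in \cite{koz} for $u(m)$ and $so(6)$, we conjugate $J$ into a Cartan subalgebra. The equation then says that all weights of $W$ have the same absolute value on $J$.
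\begin{itemize}
\item For $so(2l+1)$ and $g_2$ there is a zero weight, so $J=0$.
\item For $so(2l)$ and $u(m)$ the eigenvalues of $J$ are $\pm i\sqrt C$.
\item For $su(2)\oplus su(2)$ and $su(2)\oplus usp(2n)$ the weights are $\pm a\pm b_j$. So either all $b_j$ vanish, or $a=0$ and all $|b_j|$ agree.
\item For the spinor of $so(7)$ the weights are $\frac12(\pm a_1\pm a_2\pm a_3)$. So at most one $a_j$ is nonzero.
\end{itemize}
The nonzero solutions therefore form finitely many disjoint cones $\mathbb R_+\cO$ over the following compact orbits:
\begin{equation}\label{orbits}
\begin{array}{l|l|l}
\text{algebra}&\cO&\dim_{\mathbb C}\cO\\ \hline
su(2)\text{ factor}&S^2&1\\
so(2l)&SO(2l)/U(l)\ \text{(two orbits)}&l(l-1)/2\\
u(m)&U(m)/(U(q)\times U(m-q))&q(m-q)\\
usp(2n)&USp(2n)/U(n)&n(n+1)/2\\
so(7)\subset F(4)&SO(7)/(SO(5)\times SO(2))&5
\end{array}
\end{equation}
Each orbit, with its Kirillov--Kostant bracket, is itself an admissible sector of spin variables. In particular this gives the general solution for $OSp(N|2)$ asked for in \cite{koz}.

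For a sigma model, in terms of the kinetic momenta $\pi_s$,
\[
C=g^{st}\pi_s\pi_t+U\,,\qquad J=\gamma^s(y)\,\pi_s+\gamma^0(y)\,.
\]
The generator $X$ acts on $M$ by the vector field $\la\gamma^s,X\ra\partial_s$. Comparing powers of $\pi$ in \eqref{min} gives
\begin{equation}\label{cliff}
\gamma^s\gamma^t+\gamma^t\gamma^s=-2g^{st},\qquad\gamma^s\gamma^0+\gamma^0\gamma^s=0\,,\qquad(\gamma^0)^2=-U\,.
\end{equation}
The $\gamma^s$ are thus linearly independent, and $\rr$ acts locally transitively on $M$. The isotropy algebra is the orthogonal complement of their span. The contraction of the magnetic field with the vector field of $X$ is $\pm d\la\gamma^0,X\ra$. So $\gamma^0=0$ implies that both the potential and the magnetic field vanish.

If $k=0$, then $J$ is constant and hence central. If $k=1$, the isotropy algebra has codimension one in a compact algebra, so it is an ideal and $\gamma^1$ is central. In this case $\gamma^0$ both commutes and anticommutes with $\gamma^1$, and so vanishes. Only $u(m)$ has a centre, which gives the first two rows of \eqref{list}.

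Now let $k\ge2$, and let $\Gamma$ be the span of the $\gamma^s$ and $\gamma^0$ at a point. By \eqref{cliff}, every element of $\Gamma$ solves \eqref{min}. As $\Gamma\setminus\{0\}$ is connected, it lies in a single cone $\mathbb R_+\cO$. At a point of $T^*M$ with $\pi\ne0$, the $R$-orbit lies in a regular level set of $C$, which has dimension $2k-1$. The current $J$ maps this orbit onto a multiple of $\cO$. Therefore
\begin{equation}\label{lower}
k\ge\dim_{\mathbb C}\cO+1\,.
\end{equation}
On the other hand, $k$ anticommuting invertible complex matrices have size at least $2^{[k/2]}$. We compare these two bounds in each case.

For an $su(2)$ factor, $k=2$ or $3$. If $k=3$, then $M$ is locally $SU(2)$, and $\gamma^0=0$ because $su(2)$ has no fourth anticommuting element. If $k=2$, then $M$ is locally $S^2$. The element $\gamma^0$ lies along the isotropy algebra and has constant length by transitivity. Hence $\bJ=\bn\times\boldsymbol\pi+\nu\bn$, and we recover the models of Sect.~3.

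For $u(m)$ with $m\ge3$, anticommuting invertible matrices are traceless, so $m=2q$. Then \eqref{lower} gives $k\ge q^2+1$, while $2^{[k/2]}\le2q$. Only $m=4$ survives.

For $usp(2n)$ with $n\ge2$ we need $k\ge\frac12n(n+1)+1$ and $2^{[k/2]}\le2n$. Only $n=2$ survives.

For $so(2l)$ with $l\ge3$, take an orthonormal frame on $M$ and a unit vector $w\in W$. The vectors $w,\gamma^1w,\dots,\gamma^kw$ are orthonormal, so $k\le2l-1$. With \eqref{lower} this gives $l\le4$. Moreover $\gamma^1$ and $\gamma^2$ make $W$ a quaternionic space, so $l$ is even. Only $l=4$ survives.

The cases that remain are $usp(4)$, $su(4)$, the $so(7)$ of $F(4)$, and $so(8)$. They are the algebras $so(d)$ with $d=5,6,7,8$ acting on spinors; for $d=8$ we use triality. In each case $\cO$ is the orbit of decomposable two-forms on $\mathbb R^d$, of complex dimension $d-2$. So $k\ge d-1\ge4$.

In a linear space of decomposable two-forms, any two of the corresponding planes meet in a line. Consequently the planes either all lie in one three-space or all contain one vector. Since $\dim\Gamma\ge4$, the second alternative holds and $\dim\Gamma\le d-1$. It follows that $k=d-1$ and $\gamma^0=0$, and that the isotropy algebra in $so(d)$ is $so(d-1)$. Thus $M$ is locally $S^{d-1}$.

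Conversely, every row of \eqref{list} occurs. For the first two rows $J$ is a multiple of the complex structure of $\mathbb C^m$. For $S^2$ and $S^3$ it lies in an $su(2)$ factor. For the last four rows it is the angular momentum of a particle on $S^{d-1}$, which is decomposable. In all cases \eqref{min} holds and \eqref{lift} gives the model. This completes the classification.

In particular, with only $N$ fermions there are no angular fields for $G(3)$, nor for $OSp(N|2)$ unless $N=2,4,8$. The additional fermions of Sect.~4 cannot be avoided in these cases.

\section{Concluding remarks}

We have placed the model of \cite{ikl} in a complete list of the superconformal sigma models with $N$ fermions. It is the only member with a WZW term, and for $|\alpha|=1$ it extends to every $N=4n$. The list also shows that for $N>8$ such models have at most four bosons. Additional fermions remove this restriction: the action \eqref{Lsph} has $N$ bosons and $OSp(N|2)$ symmetry for any $N\ge2$, and the same formula gives $F(4)$ and $G(3)$ models. Taken together, \eqref{list} and \eqref{Lsph} provide a ghost-free sigma model with spontaneously broken $R$-symmetry for every simple superconformal algebra with $N\ge2$.

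Some questions remain open. Unlike \cite{ikl}, we have given on-shell component actions, and we do not have superfield actions for the new models. We have not quantized them. Our classification is local and covers the simple algebras, so it omits the central extension of $psu(1,1|2)$. Finally, for $n\ge2$ and $|\alpha|>1$ we do not know whether \eqref{ikl} has an $OSp(4^*|2n)$ extension with supercharges linear in the momenta.

\end{document}
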